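\documentclass[10pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\dd{\mathrm{d}}
\newcommand\cL{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{\bf Front propagation in a hybrid reaction-diffusion system:\\
a short proof of the spreading speed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{AMS subject classifications (2020).} 35K40, 35K57, 35B40, 92D25.}
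\footnotetext{\textbf{Keywords.} Non-cooperative system, periodic medium, spreading speed,
hair-trigger effect.}}

\begin{abstract}
We study two populations that diffuse, compete and mutate into each other in a periodic
one-dimensional habitat. Griette and Matano proved that the right and left spreading speeds
of this system are those of its linearization at zero, although the system does not preserve
order. Their proof rests on Weinberger's theory of monotone recursions. We give a short direct
proof of the full theorem. The solution is compared, in a moving strip, with one explicit
sign-changing function. A first comparison gives the speed, and a second one gives a lower
bound behind the front that depends only on the coefficients. The same comparison yields the
hair-trigger effect and the spreading speeds of compactly supported initial data.
\end{abstract}

\section{Introduction}

This paper deals with the reaction-diffusion system
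\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&u_t=\big(\sigma(x)u_x\big)_x+\big(r_u(x)-\kappa_u(x)(u+v)\big)u+\mu_v(x)v-\mu_u(x)u,\\
&v_t=\big(\sigma(x)v_x\big)_x+\big(r_v(x)-\kappa_v(x)(u+v)\big)v+\mu_u(x)u-\mu_v(x)v,
\end{aligned}\right.
\end{equation}
posed for $t>0$ and $x\in\R$, with bounded nonnegative initial data
\begin{equation}\label{eq:init}
u(0,x)=u_0(x),\qquad v(0,x)=v_0(x).
\end{equation}
All coefficients have period $L$. The system comes from an SIS epidemic model, in which $u$
and $v$ are the densities of hosts infected by two strains of a pathogen. The strains grow at
rates $r_u,r_v$, compete with intensities $\kappa_u,\kappa_v$, and mutate at rates
$\mu_u,\mu_v$. Mutation makes the system cooperative at low densities, but competition
destroys the comparison principle at high densities. The question is how fast the infection
spreads.

For scalar periodic KPP equations, the speed is given by the eigenvalue formula of G\"artner
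and Freidlin \cite{GF}. Other proofs were found by Weinberger \cite{Wei} and by Berestycki,
Hamel and Nadin \cite{BHN}, among others. Periodic cooperative systems are treated in
\cite{DLS,DDG}. For \eqref{eq:sys} the formula is due to Griette and Matano
\cite[Theorem 2.6]{GM1}; see also their earlier work \cite{GM0}, and \cite{GM2} for traveling
waves. To bound the solution from below, they introduce an auxiliary cooperative system,
construct a periodic steady state for it, and show that this state attracts the positive
periodic data below it. They then rewrite the auxiliary system as a scalar recursion on two
parallel lines. The existence and the value of the speed are taken from \cite{Wei}.

Girardin \cite{Gir} treats a much wider class of non-cooperative systems, using the generalized
principal eigenvalues of \cite{GiMa}, Harnack inequalities and Gaussian estimates. His
spreading theorem concerns compactly supported data when all speeds are positive, and its lower
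bound is stated along each ray separately. Vo and Xin \cite{VX} study the corresponding
problem with nonlocal dispersal.

Here we prove the theorem of Griette and Matano in full, including the case of a retreating
front and the uniformity of the lower bound. The only outside results that we need are the
Krein--Rutman theorem, which is already required to write down the formula, the implicit
function theorem, and the open mapping theorem for holomorphic functions. We use no spreading
theorem, auxiliary system, steady state, Harnack inequality or Dirichlet eigenvalue.

Two ideas are borrowed. The first is that, just below the critical speed, the linearized
equation has exponential solutions with a non-real exponent, whose real parts oscillate. This
is a classical source of subsolutions. See \cite{BHN} for scalar periodic equations,
\cite{BRR} for a cooperative road-field system, and \cite[Lemma 3.8]{Hu} for a recent use. The
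second is that two functions can be compared in \eqref{eq:sys} as soon as the \emph{lower} one
is small. This observation is made in \cite{GM0} and in the proof of \cite[Lemma 3.2]{GM1}.

Our contribution is to show that these two ideas suffice. Half an oscillation away from its
center, the exponential solution is negative in \emph{both} components. After multiplication
by a logistic amplitude, it can therefore be placed directly under the solution of
\eqref{eq:sys} in a strip, with no truncation. This carries positivity along a line in the
$(t,x)$-plane, and the level eventually reached does not depend on the starting level.
Following two such lines in succession proves the theorem.

The plan is the following. Section \ref{s:main} introduces the eigenvalue $k(\lambda)$ and states
the spreading theorem (Theorem \ref{thm:main}) and its companion on the hair-trigger effect
(Theorem \ref{thm:hair}). Section \ref{ss:linear} deals with the linearized system, and
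section \ref{ss:spreading} proves Theorem \ref{thm:main}. Section \ref{ss:hair}, which is not
needed for that theorem, proves Theorem \ref{thm:hair}. We do not revisit the results of
\cite{GM1} on constant or rapidly oscillating coefficients.

\section{Main results}\label{s:main}

We work under the same hypotheses as \cite{GM1}.

\begin{assumption}[Coefficients]\label{as}
The functions $\sigma,r_u,r_v,\kappa_u,\kappa_v,\mu_u,\mu_v$ are continuous and $L$-periodic.
All of them except possibly $r_u,r_v$ are positive, and $\sigma$ is of class $C^1$.
\end{assumption}

We write $U=(U_1,U_2)=(u,v)$, $U_0=(u_0,v_0)$ and $(\kappa_1,\kappa_2)=(\kappa_u,\kappa_v)$,
and we set
\[
A=(a_{ij}):=\begin{pmatrix} r_u-\mu_u&\mu_v\\ \mu_u&r_v-\mu_v\end{pmatrix},\qquad
\cL W:=(\sigma W_x)_x+AW,\qquad P:=\partial_t-\cL .
\]
Then \eqref{eq:sys} reads
\begin{equation}\label{eq:U}
(PU)_i=-\kappa_i\,(U_1+U_2)\,U_i,\qquad i=1,2.
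\end{equation}
Inequalities involving vectors, strict or not, are meant for both components. Thus $U\ge\delta$
means $\min(u,v)\ge\delta$. We put $\kappa_{\max}:=\max_x\max(\kappa_u,\kappa_v)$ and
$\mu_{\min}:=\min_x\min(\mu_u,\mu_v)$.

Solutions are understood in the usual sense. They are classical for $t>0$, bounded on bounded
time intervals, and tend to $U_0$ in $L^1_{loc}(\R)$ as $t\to0$. In particular, $U_0$ need not
be continuous.

\subsection{Principal eigenvalues and exponential solutions}

For $\lambda\in\C$ let $\cL_\lambda\Phi:=e^{\lambda x}\cL(e^{-\lambda x}\Phi)$, acting on
$L$-periodic functions. When $\lambda$ is real and $q$ is large, $(q-\cL_\lambda)^{-1}$ is
compact and strongly positive on the continuous periodic functions, because $a_{12},a_{21}>0$.
The Krein--Rutman theorem \cite{KR} then says that exactly one eigenvalue of $\cL_\lambda$ has
a positive eigenvector, and that this eigenvalue is real and algebraically simple.

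\begin{definition}[Principal eigenpair]
For $\lambda\in\R$, we denote this eigenvalue by $k(\lambda)$ and its normalized eigenvector
by $\Phi^\lambda$:
\begin{equation}\label{eq:eigen}
\cL_\lambda\Phi^\lambda=k(\lambda)\Phi^\lambda,\qquad \Phi^\lambda_1(0)=1.
\end{equation}
\end{definition}

The number $k(0)$ is the periodic principal eigenvalue, written $\lambda_1^{per}$ in
\cite{GM1}. The next two properties are well known, and we include their proofs.

\begin{prop}[Analyticity and growth of $k$]\label{prop:k}
Under Assumption \ref{as}, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Near each real point, $\lambda\mapsto(k(\lambda),\Phi^\lambda)$ extends to a holomorphic
map with values in $\C\times C^2_{per}(\R;\C^2)$ that still satisfies \eqref{eq:eigen}.
\item $k(\lambda)\ge\lambda^2\min\sigma+\min a_{11}$ for all $\lambda\in\R$.
\end{enumerate}
\end{prop}

\begin{definition}[Admissible speed]
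A real number $c$ is \emph{admissible} if the function $\lambda\mapsto k(\lambda)-c\lambda$
has a local minimum on $\R$ at which its value is positive.
\end{definition}

\begin{prop}[A sign-changing solution]\label{prop:Z}
Let $c$ be admissible. There are positive constants $\gamma,\rho,\nu,M$ with the following
property. For each $z\in\R$ there is a real solution $Z(t,x)$ of $PZ=-\gamma Z$ such that,
with $\xi:=x-z-ct$,
\begin{equation}\label{eq:Z}
Z\ge\nu\ \text{ if }\xi=0,\qquad Z<0\ \text{ if }|\xi|=\rho,\qquad
|Z_1|+|Z_2|\le M\ \text{ if }|\xi|\le\rho .
\end{equation}
When $c=0$, the function $Z$ does not depend on $t$.
\end{prop}

\subsection{Propagation dynamics}

The right and left spreading speeds will be
\begin{equation}\label{eq:speed}
c^*_R:=\inf_{\lambda>0}\frac{k(\lambda)}{\lambda},\qquad
c^*_L:=\inf_{\lambda>0}\frac{k(-\lambda)}{\lambda}.
\end{equation}

\begin{definition}[Front-like data]\label{def:front}
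Bounded nonnegative data $U_0$ are \emph{right front-like} if, for some $\delta>0$ and
$K_1<K_2$, we have $U_0\ge\delta$ on $(-\infty,K_1]$ and $U_0=0$ on $[K_2,\infty)$. They are
\emph{left front-like} if $U_0(-x)$ is right front-like.
\end{definition}

The main theorem is the following.

\begin{thm}[Spreading speeds, {\cite[Theorem 2.6]{GM1}}]\label{thm:main}
Under Assumption \ref{as}, suppose that $k(0)>0$. Then both infima in \eqref{eq:speed} are
attained. Moreover, there is $\eta>0$, determined by the coefficients alone, for which the
solutions of \eqref{eq:sys}--\eqref{eq:init} behave as follows. If $U_0$ is right front-like,
then
\begin{subequations}
\begin{align}
\liminf_{t\to\infty}\ \inf_{x\le ct}\min\big(u(t,x),v(t,x)\big)&\ge\eta
&&\text{for all }c<c^*_R,\label{eq:low}\\
\lim_{t\to\infty}\ \sup_{x\ge ct}\max\big(u(t,x),v(t,x)\big)&=0
&&\text{for all }c>c^*_R.\label{eq:up}
\end{align}
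\end{subequations}
If $U_0$ is left front-like, then
\begin{subequations}\label{eq:left}
\begin{align}
\liminf_{t\to\infty}\ \inf_{x\ge-ct}\min\big(u(t,x),v(t,x)\big)&\ge\eta
&&\text{for all }c<c^*_L,\\
\lim_{t\to\infty}\ \sup_{x\le-ct}\max\big(u(t,x),v(t,x)\big)&=0
&&\text{for all }c>c^*_L.\label{eq:upleft}
\end{align}
\end{subequations}
\end{thm}

No sign is imposed on $c^*_R$ or $c^*_L$. When both are positive, localized data spread too.
For $R>0$, let $\lambda_1^R$ be the Dirichlet principal eigenvalue given by the Krein--Rutman
theorem: there is $\Psi^R$ with $\cL\Psi^R=\lambda_1^R\Psi^R$ and $\Psi^R>0$ in $(-R,R)$, and
$\Psi^R(\pm R)=0$.

\begin{thm}[Hair-trigger effect, {\cite[Theorem 2.9]{GM1}}]\label{thm:hair}
Under Assumption \ref{as}, the conditions
\[
{\rm(a)}\ \lambda_1^R>0\text{ for some }R>0,\qquad
{\rm(b)}\ \min_{\R}k>0,\qquad
{\rm(c)}\ c^*_R>0\text{ and }c^*_L>0
\]
are equivalent. When they hold, there is $\eta>0$, determined by the coefficients alone, such
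that every solution whose bounded nonnegative data are not almost everywhere zero satisfies
\begin{equation}\label{eq:hair}
\liminf_{t\to\infty}\ \inf_{-c't\le x\le ct}\min\big(u(t,x),v(t,x)\big)\ge\eta
\qquad\text{for all }0<c<c^*_R,\ \ 0<c'<c^*_L .
\end{equation}
If $U_0$ has compact support, then \eqref{eq:up} and \eqref{eq:upleft} hold as well.
\end{thm}

\section{Proofs of the results}\label{s:proofs}

\subsection{Principal eigenvalues and exponential solutions}\label{ss:linear}

\begin{proof}[Proof of Proposition \ref{prop:k}]
{\bf Statement (i).} The map $(\lambda,k,\Phi)\mapsto(\cL_\lambda\Phi-k\Phi,\ \Phi_1(0)-1)$ is
polynomial from $\C^2\times C^2_{per}(\R;\C^2)$ to $C_{per}(\R;\C^2)\times\C$. At a principal
eigenpair, its derivative with respect to $(k,\Phi)$ is
\[
(h,\Psi)\mapsto\big((\cL_\lambda-k(\lambda))\Psi-h\Phi^\lambda,\ \Psi_1(0)\big).
\]
This operator is injective because $k(\lambda)$ is algebraically simple, so it is invertible
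by the Fredholm alternative. The implicit function theorem gives a locally unique holomorphic
branch of solutions of \eqref{eq:eigen}. At nearby real values of $\lambda$ the branch is real,
by uniqueness and conjugation, and its eigenvector is positive, by continuity. Hence it
coincides there with the principal eigenpair.

\smallskip\noindent
{\bf Statement (ii).} The positive function $w:=e^{-\lambda x}\Phi^\lambda_1$ satisfies
$(\sigma w')'+a_{11}w\le k(\lambda)w$. Thus $p:=w'/w$ satisfies
$(\sigma p)'+\sigma p^2+a_{11}\le k(\lambda)$. Since $p$ is periodic with mean $-\lambda$, the
mean of $p^2$ is at least $\lambda^2$. Averaging over a period gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Let $g(\lambda):=k(\lambda)-c\lambda$ have a positive local minimum at $\lambda_0$. By
Proposition \ref{prop:k}(i), there is an open disc $D\subset\C$ centered at $\lambda_0$ on
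which the eigenpair is holomorphic and
\[
\re\Phi^\zeta>0\ \text{ on }\R\ \text{ for all }\zeta\in D,\qquad
g\ge g(\lambda_0)\ \text{ on }D\cap\R .
\]
The function $g$ is not constant on $D$, since it is analytic on $\R$ and unbounded by
Proposition \ref{prop:k}(ii). So $g(D)$ is open, and there is $\zeta\in D$ for which
$\gamma:=g(\zeta)$ is real and $0<\gamma<g(\lambda_0)$. By the choice of $D$, this $\zeta$ is
not real. Put
\[
\rho:=\frac{\pi}{|\im\zeta|},\qquad
Z(t,x):=\re\big(e^{-\zeta\xi}\,\Phi^\zeta(x)\big),\qquad \xi=x-z-ct .
\]
By \eqref{eq:eigen}, the operator $P$ multiplies $e^{-\zeta\xi}\Phi^\zeta$ by
$c\zeta-k(\zeta)=-\gamma$. Taking real parts gives $PZ=-\gamma Z$. The factor $e^{-\zeta\xi}$
equals $1$ for $\xi=0$ and is a negative real number for $\xi=\pm\rho$. Hence \eqref{eq:Z}
holds with $\nu:=\min_{i,x}\re\Phi^\zeta_i(x)$ and
$M:=2e^{|\zeta|\rho}\max_{i,x}|\Phi^\zeta_i(x)|$.
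\end{proof}

\subsection{Analysis of the spreading speeds}\label{ss:spreading}

We need the standard weak maximum principle for cooperative systems. We recall its proof, to
make clear that discontinuous initial data are covered. Let $\Omega$ be either
$(0,T]\times\R$ or a strip $\{0<t\le T,\ |x-z-ct|\le\rho\}$. For $W$ defined on $\Omega$, let
$W_i^-:=\max(-W_i,0)$, extended by zero outside $\Omega$.

\begin{lem}[Maximum principle]\label{lem:MP}
Let $b_{ij}$ be bounded functions on $\Omega$ with $b_{12},b_{21}\ge0$. Let
$W\in C^{1,2}(\Omega;\R^2)$ be bounded below and, if $\Omega$ is a strip, positive on its two
sides. Suppose that $W^-(t,\cdot)\to0$ in $L^1_{loc}(\R)$ as $t\to0$, and that for $i=1,2$
\[
\partial_tW_i-\partial_x(\sigma\partial_xW_i)\ge b_{i1}W_1+b_{i2}W_2
\qquad\text{wherever }W_i<0 .
\]
Then $W\ge0$ in $\Omega$.
\end{lem}

\begin{proof}
Let $\omega(x):=\max(e^{-|x|}-\varepsilon,0)$ with $\varepsilon>0$, and let
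$N(t):=\int_\R e^{-2|x|}|W^-|^2\dd x$, which is bounded. Multiply the $i$-th inequality by
$-\omega^2W_i^-$, integrate by parts and sum over $i$. Since
$\partial_xW_i\,\partial_x(\omega^2W_i^-)\le(\omega'W_i^-)^2$ and
$-b_{ij}W_jW_i^-\le b_{ij}W_j^-W_i^-$, we obtain
\[
\frac{\dd}{\dd t}\int_\R\omega^2|W^-|^2\,\dd x\le C\,N(t),
\]
with $C$ independent of $\varepsilon$. Integrating in time and letting $\varepsilon\to0$ gives
$N(t)\le C\int_0^tN$. Hence $N\equiv0$.
\end{proof}

Taking $W=U$ in \eqref{eq:U} shows that solutions with nonnegative data stay nonnegative. The
next lemma is the heart of the proof.

\begin{lem}[Growth along a line]\label{lem:line}
Let $c$ be admissible. There are $\rho_c>0$, $\eta_c>0$ and, for each $\delta>0$, a time
$T_c(\delta)>0$ with the following property. For every nonnegative solution $U$ of
\eqref{eq:sys}, every $s\ge0$ and every $z\in\R$,
\[
U(s,\cdot)\ge\delta\ \text{ on }[z-\rho_c,z+\rho_c]
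\quad\Longrightarrow\quad
U(s+t,z+ct)\ge\eta_c\ \text{ for all }t\ge T_c(\delta).
\]
\end{lem}

Note that $\rho_c$ and $\eta_c$ do not depend on $\delta$.

\begin{proof}
The system is autonomous, so we may take $s=0$. Let $\gamma,\rho,\nu,M$ and $Z$ be given by
Proposition \ref{prop:Z}, and set $\rho_c:=\rho$. Define $\alpha$ and $m(t)$ by
\[
\alpha:=\frac{\min(\gamma,\mu_{\min})}{M\kappa_{\max}},\qquad
m'=\gamma m\Big(1-\frac m\alpha\Big),\qquad m(0)=\min\Big(\alpha,\frac\delta M\Big).
\]
Then $0<m\le\alpha$ and $m(t)\to\alpha$ as $t\to\infty$. In the strip $|x-z-ct|\le\rho$, the
function $V:=m(t)Z$ satisfies
\begin{equation}\label{eq:V}
PV=-\frac{\gamma m}{\alpha}\,V,\qquad
\kappa_i(V_1+V_2)\le\frac{\gamma m}{\alpha},\qquad
\kappa_iV_i\le\mu_{\min}.
\end{equation}

Let $W:=U-V$. At $t=0$ we have $W\ge0$, because $V\le m(0)M\le\delta$. On the sides of the
strip we have $W>0$, because $V<0$. At a point where $W_i<0$, we have $V_i>U_i\ge0$, so
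\eqref{eq:V} gives $(PV)_i\le-\kappa_i(V_1+V_2)V_i$. Subtracting this from \eqref{eq:U}, we
find at such a point
\[
(PW)_i\ge-\kappa_i(U_1+U_2)\,W_i-\kappa_iV_i\,(W_1+W_2).
\]
This is the inequality of Lemma \ref{lem:MP}, with
\[
b_{ii}=a_{ii}-\kappa_i(U_1+U_2+V_i),\qquad b_{ij}=a_{ij}-\kappa_iV_i\quad(j\ne i).
\]
These coefficients are bounded on bounded time intervals, and $b_{12},b_{21}\ge0$ by
\eqref{eq:V}. Therefore $U\ge V$ in the strip, and in particular $U(t,z+ct)\ge\nu\,m(t)$. We
take $\eta_c:=\nu\alpha/2$, and for $T_c(\delta)$ any positive time after which
$m\ge\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The reflection $x\mapsto-x$ preserves Assumption \ref{as} and changes $k(\lambda)$ into
$k(-\lambda)$. It therefore suffices to treat $c^*_R$ and right front-like data, and then to
keep the smaller of the constants $\eta$ found for the system and for its reflection. Let
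$\delta,K_1,K_2$ be as in Definition \ref{def:front}.

\medskip\noindent
{\bf Step 1: The upper bound.}
By $k(0)>0$ and Proposition \ref{prop:k}, the continuous function $k(\lambda)/\lambda$ tends to
$+\infty$ at both ends of $(0,\infty)$. So it attains its infimum $c^*_R$ at some
$\lambda^*>0$. The function
\[
\overline U(t,x):=Ce^{-\lambda^*(x-c^*_Rt)}\,\Phi^{\lambda^*}(x)
\]
satisfies $P\overline U=0\ge PU$. Since $U_0$ is bounded and vanishes for $x\ge K_2$, we have
$\overline U(0,\cdot)\ge U_0$ when $C$ is large. Lemma \ref{lem:MP}, with $b_{ij}=a_{ij}$, gives
$U\le\overline U$. This proves \eqref{eq:up}.

\medskip\noindent
{\bf Step 2: Speeds slightly below $c^*_R$ are admissible.}
Let $c$ belong to
\[
I:=\big(c^*_R-k(0)/\lambda^*,\ c^*_R\big),
\]
and let $g(\lambda):=k(\lambda)-c\lambda$. On $[0,\infty)$ the function $g$ is positive, because
$c<c^*_R$ and $k(0)>0$, and it tends to $+\infty$. Moreover
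$g(\lambda^*)=(c^*_R-c)\lambda^*<g(0)$. Its minimum over $[0,\infty)$ is thus positive and
attained at an interior point, so $c$ is admissible.

\medskip\noindent
{\bf Step 3: The lower bound.}
Let $c_0$ be the midpoint of $I$ and set $\eta:=\eta_{c_0}$. This number depends only on the
coefficients. Given $c<c^*_R$, choose $c_1\in I$ with $c_1>c$. Lemma \ref{lem:line}, applied
with the speed $c_1$, with $s=0$ and with every $z\le K_1-\rho_{c_1}$, gives
\begin{equation}\label{eq:first}
U(t,x)\ge\eta_{c_1}\qquad\text{for }t\ge T_{c_1}(\delta)\text{ and }x\le K_1-\rho_{c_1}+c_1t .
\end{equation}
It remains to replace $\eta_{c_1}$ by $\eta$. Let $\tau:=T_{c_0}(\eta_{c_1})$. For $x\le ct$,
put $s:=t-\tau$ and $z:=x-c_0\tau$. Since $c<c_1$, for all large $t$ we have
$s\ge T_{c_1}(\delta)$ and
\[
z+\rho_{c_0}\le ct-c_0\tau+\rho_{c_0}\le K_1-\rho_{c_1}+c_1s .
\]
So $U(s,\cdot)\ge\eta_{c_1}$ on $[z-\rho_{c_0},z+\rho_{c_0}]$, by \eqref{eq:first}. Lemma
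\ref{lem:line} with the speed $c_0$ now gives
\[
U(t,x)=U(s+\tau,z+c_0\tau)\ge\eta
\]
for all large $t$ and all $x\le ct$. This proves \eqref{eq:low}, and with it the theorem.
\end{proof}

\subsection{Proof of the hair-trigger effect}\label{ss:hair}

\begin{proof}[Proof of Theorem \ref{thm:hair}]
By Proposition \ref{prop:k}, the function $k$ attains its minimum on $\R$. Under (b), the
speed $0$ is therefore admissible.

\medskip\noindent
{\bf Step 1: Equivalence of (a) and (b).}
Suppose that $\cL F=pF$ and $\cL G=qG$ on a compact interval $J$, that $G>0$ on $J$, that
$F\le0$ at the ends of $J$, and that $F>0$ somewhere. We claim that $p\le q$. Indeed,
$\theta:=\max_{i,\,x\in J}F_i(x)/G_i(x)$ is positive, and it is attained at some index $i$ and
some interior point $x_0$. The function $\theta G-F$ is nonnegative and its $i$-th component
vanishes at $x_0$. Hence
\[
0\le\big(\cL(\theta G-F)\big)_i(x_0)=(q-p)F_i(x_0),
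\]
which proves the claim.

Taking $F=\Psi^R$, $G=e^{-\lambda x}\Phi^\lambda$ and $J=[-R,R]$ gives
$\lambda_1^R\le k(\lambda)$ for every real $\lambda$. So (a) implies (b). Conversely, assume
(b), and let $Z$ be given by Proposition \ref{prop:Z} with $c=z=0$, so that $\cL Z=\gamma Z$.
Taking $F=Z$, $G=\Psi^{2\rho}$ and $J=[-\rho,\rho]$ gives $\lambda_1^{2\rho}\ge\gamma>0$.

\medskip\noindent
{\bf Step 2: Equivalence of (b) and (c).}
Under (b), the infima in \eqref{eq:speed} are attained, so they are positive. Under (c), we
have $k(\lambda)\ge\min(c^*_R,c^*_L)\,|\lambda|$ on $\R$. Since $k$ is differentiable at $0$,
this excludes $k(0)=0$, and (b) follows.

\medskip\noindent
{\bf Step 3: Spreading.}
Assume (b). The proof of \eqref{eq:up} used only that $U_0$ is bounded, nonnegative and zero
for large $x$. So \eqref{eq:up} and \eqref{eq:upleft} hold for compactly supported data. By
reflection, it is enough to prove \eqref{eq:hair} on $0\le x\le ct$. We do so with the
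constant $\eta_0$ of Lemma \ref{lem:line}.

Each $U_i$ is a nonnegative solution of a scalar linear parabolic equation with the source
$a_{ij}U_j\ge0$, where $j\ne i$. By the scalar strong maximum principle, a component with
nonzero data is positive for $t>0$, and then so is the other. Thus $U(1,\cdot)$ is continuous
and positive. Lemma \ref{lem:line}, with the speed $0$ and $s=1$, shows that on any given
bounded interval
\begin{equation}\label{eq:local}
U(t,\cdot)\ge\eta_0\qquad\text{for all large }t.
\end{equation}

Let $0<c<c^*_R$, and choose an admissible $c_1>c$ by Step 2 of the preceding proof. Apply Lemma
\ref{lem:line} with the speed $c_1$, with $s=1$ and with all $z$ such that
$|z-c_1|\le\rho_0$. We obtain $S>0$ such that
\[
U(s,y)\ge\eta_{c_1}\qquad\text{for }s\ge S\text{ and }|y-c_1s|\le\rho_0 .
\]
For $x\ge c_1S$, apply the lemma once more, with the speed $0$, $s=x/c_1$ and $z=x$. This
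gives $U(t,x)\ge\eta_0$ whenever $t\ge x/c_1+T_0(\eta_{c_1})$. Since $c<c_1$, this covers all
$x\in[c_1S,ct]$ when $t$ is large. The remaining interval $[0,c_1S]$ is covered by
\eqref{eq:local}.
\end{proof}

\end{document}
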